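# The Sharp Order of the Bures Volume of Separable Quantum States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to universal constants and for all $D,n\ge2$, the Bures volume radius of the set of separable states on $(\mathbb C^D)^{\otimes n}$. Relative to the set of all states, it is of order
$$\sqrt{Dn\ln n}\;(D+1)^{-\frac n2(1-D^{-2})}.$$
The Hilbert–Schmidt volume radius has the same order. We also show that, for both measures, the relative volume radius of the states on $\mathbb C^D\otimes\mathbb C^D$ with positive partial transpose is bounded away from $1$. This answers questions of Ye and of Aubrun and Szarek.

*Keywords:* Bures volume, separable states, positive partial transpose, Löwner ellipsoid.

## 1 Introduction

A state of a composite quantum system is separable if it is a mixture of product states, and entangled otherwise. The simplest test for entanglement is due to Peres [1]: every separable state has a positive partial transpose (PPT). The separable states, the PPT states and all states therefore form nested convex sets $\mathcal S\subset\mathcal{PPT}\subset\mathcal D$. Their volumes measure how common entanglement is and how often the test detects it.

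In high dimension one compares volume radii. Write $\mathrm{VR}(\mathcal K,\mathcal D)$ for the ratio of the volumes raised to the power $1/\dim\mathcal D$. For $\mathcal H=(\mathbb C^D)^{\otimes n}$ and $N=D^n$, put
$$\omega=\frac{\sqrt{Dn\ln n}}{N^{1/2+\alpha_D}},\qquad \alpha_D=\frac12\log_D\Big(1+\frac1D\Big)-\frac1{2D^2}\log_D(D+1)>0 .$$
For the Hilbert–Schmidt volume, Aubrun and Szarek [3], extending [2], proved
$$\max\Big\{c^n\sqrt{D/N},\ \frac{c}{N^{1/2+\alpha_D}}\Big\}\le \mathrm{VR}_{HS}(\mathcal S,\mathcal D)\le C\omega. \tag{1}$$
They left open whether the factor $\sqrt{n\ln n}$ is needed.

The Bures volume is the one attached to statistical distinguishability. It is harder to estimate because its density is unbounded near the boundary of $\mathcal D$. Ye [4] compared the two volumes for arbitrary subsets of $\mathcal D$ (see also [5]) and deduced
$$\frac{c}{N^{1/2+\alpha_D}}\le \mathrm{VR}_B(\mathcal S,\mathcal D)\le C\sqrt\omega .$$
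For two parties, the bounds in [4] are $cD^{-1/2}$ and $CD^{-1/4}$. That paper also shows that the square root cannot be removed for arbitrary sets, and it asks whether $\mathrm{VR}_B(\mathcal{PPT},\mathcal D)$ is bounded away from $1$. The Hilbert–Schmidt version of this question appears in [3]. Aubrun [6] later bounded the Hilbert–Schmidt probability of PPT by $Ce^{-cD^2}$, whereas a positive answer requires $e^{-cD^4}$. To our knowledge, these estimates have not been improved.

We prove that
$$\mathrm{VR}_B(\mathcal S,\mathcal D)\asymp\mathrm{VR}_{HS}(\mathcal S,\mathcal D)\asymp\omega$$
with universal constants. Thus the square root in the Bures bound disappears, and the logarithmic factor in (1) is necessary. We also answer both PPT questions positively.

The use of Löwner ellipsoids together with Urysohn's inequality comes from [2, 3]. Our main new tool is a determinant inequality (Lemma 3) which controls such an ellipsoid in the Bures geometry at every point of $\mathcal D$, however close to the boundary.

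Section 2 fixes notation and lists the results we quote. Section 3 states the main results and proves the upper bounds. Section 4 proves the matching lower bounds, and Section 5 contains comments.

## 2 Notation and Mathematical Preliminaries

### 2.1 Mathematical framework

The self-adjoint operators on $\mathcal H$ form a real Euclidean space $\mathcal B_{sa}$ of dimension $m=N^2$, with $\langle X,Y\rangle=\operatorname{tr}XY$. The trace, Hilbert–Schmidt and operator norms are $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$. We write $[y]=yy^\dagger$, and a scalar added to an operator stands for a multiple of the identity.

The set $\mathcal D=\{\rho\ge0:\operatorname{tr}\rho=1\}$ has dimension $d=m-1$. The set $\mathcal S$ is the convex hull of the operators $[x]$, where $x=u_1\otimes\dots\otimes u_n$ and the $u_j\in\mathbb C^D$ are unit vectors. For $n=2$, $X^\Gamma$ denotes the partial transpose of $X$, and $\mathcal{PPT}=\{\rho\in\mathcal D:\rho^\Gamma\ge0\}$.

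The letters $c,C$ denote positive universal constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. The volume of the Euclidean unit ball of $\mathbb R^m$ is $v_m$.

### 2.2 Hilbert–Schmidt and Bures measures on $\mathcal D$

For Borel sets $\mathcal K,\mathcal L\subset\mathcal D$ and $*\in\{HS,B\}$, let $V_*$ be the corresponding volume, and put
$$P_*(\mathcal K)=\frac{V_*(\mathcal K)}{V_*(\mathcal D)},\qquad \mathrm{VR}_*(\mathcal K,\mathcal L)=\Big(\frac{V_*(\mathcal K)}{V_*(\mathcal L)}\Big)^{1/d}.$$
Note that $\mathrm{VR}_*(\mathcal K,\mathcal D)\le P_*(\mathcal K)^{1/m}$. Theorem 1 of [4] states that
$$\mathrm{VR}_B(\mathcal K,\mathcal D)\ge c\,\mathrm{VR}_{HS}(\mathcal K,\mathcal D). \tag{2}$$

It is convenient to work with the truncated cone $\hat{\mathcal K}=\{t\rho:0\le t\le1,\ \rho\in\mathcal K\}$, whose Lebesgue volume is $V_{HS}(\mathcal K)/(m\sqrt N)$. The Hilbert–Schmidt volume radius of $\mathcal D$ is of order $N^{-1/2}$ [2]. Hence
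$$P_{HS}(\mathcal K)^{1/m}\asymp\sqrt N\,\big(\operatorname{vol}(\hat{\mathcal K})/v_m\big)^{1/m}. \tag{3}$$

The Bures distance between positive semidefinite operators is
$$d_B(X,X')=\Big(\operatorname{tr}X+\operatorname{tr}X'-2\operatorname{tr}\sqrt{X^{1/2}X'X^{1/2}}\Big)^{1/2}=\min_{TT^\dagger=X,\ T'T'^\dagger=X'}\|T-T'\|_2 . \tag{4}$$
On positive definite operators it is the geodesic distance of the Riemannian metric
$$\|Y\|_X^2=\langle Y,\Lambda_X^{-1}Y\rangle,\qquad \Lambda_XY=2(XY+YX);$$
see [8]. The operator $\Lambda_X$ is linear and increasing in $X$.

Let $\hat V_B$ be the Riemannian volume on the positive definite cone. In the coordinates $X=r^2\rho$ the metric is $dr^2+r^2ds_B^2$, so $\hat V_B(\hat{\mathcal K})=V_B(\mathcal K)/m$. The formula $V_B(\mathcal D)=2^{1-m}\pi^{m/2}/\Gamma(m/2)$ of [9] then gives
$$P_B(\mathcal K)=2^m\,\hat V_B(\hat{\mathcal K})/v_m. \tag{5}$$

Both measures have random matrix models. Let $G$ be an $N\times N$ matrix with independent centered complex Gaussian entries of variance $1/N$, and let $U$ be an independent Haar unitary. After division by the trace,
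$$GG^\dagger\ \text{ has law }P_{HS},\qquad (1+U)GG^\dagger(1+U)^\dagger\ \text{ has law }P_B. \tag{6}$$
The second statement is due to Osipov, Sommers and Życzkowski [10].

### 2.3 Quoted results

Below, $g$ is a standard Gaussian vector in $\mathbb R^m$, so $\mathbb E|g|\ge\sqrt m/2$. The first three items are classical; see [11].

- **Urysohn and Dudley.** A bounded convex set $K$ satisfies $(\operatorname{vol}K/v_m)^{1/m}\le\mathbb E\sup_{y\in K}\langle g,y\rangle/\mathbb E|g|$. If $T$ lies in the unit sphere and its $\varepsilon$-separated subsets have at most $L(\varepsilon)$ points, then $\mathbb E\sup_{y\in T}|\langle g,y\rangle|\le1+C\int_0^2\sqrt{\ln L(\varepsilon)}\,d\varepsilon$.

- **John.** Let $Z\subset\mathbb R^m$ be compact, symmetric and spanning. The ellipsoid of least volume containing $Z$ (its Löwner ellipsoid) is the image of the unit ball under $(mJ)^{1/2}$, where $J=\int|z\rangle\langle z|\,d\mu(z)$ for some probability measure $\mu$ on $Z$.

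- **Rogers–Shephard.** A convex body $K\subset\mathbb R^m$ satisfies $\operatorname{vol}(K-K)\le4^m\operatorname{vol}K$.

- **Warren [12].** If $r\ge k$, then $r$ real polynomials of degree at most $\ell$ in $k$ variables take at most $(4e\ell r/k)^k$ sign patterns in $\{+,-\}^r$.

- **Batson–Spielman–Srivastava [13].** If $X=\sum_iw_iw_i^T$ with $w_i\in\mathbb R^p$, there are $s_i\ge0$, at most $4p$ of them nonzero, such that $X\le\sum_i s_iw_iw_i^T\le9X$.

- **Aubrun [6, Theorem 1].** For $n=2$ and $D\to\infty$, the empirical spectral distribution of $(GG^\dagger)^\Gamma$ converges in probability to the semicircle law on $[-1,3]$.

- **Concentration.** The Gaussian logarithmic Sobolev inequality and its analogue for the unitary group [14] imply that every function $F(U,G)$ that is $1$-Lipschitz for the Hilbert–Schmidt distance satisfies
$$\mathbb P(|F-\mathbb EF|\ge t)\le2e^{-cNt^2}. \tag{7}$$

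We also use an elementary fact. For square matrices $R,R'$, for $H\ge0$ and for $t>0$,
$$R^\dagger R\le R'^\dagger R'\quad\Longrightarrow\quad\det(t+RHR^\dagger)\le\det(t+R'HR'^\dagger). \tag{8}$$
It follows from the identity $\det(t+RHR^\dagger)=\det(t+H^{1/2}R^\dagger RH^{1/2})$.

## 3 Main Results

We begin with four lemmas. The first is the usual volume comparison for nonnegative curvature, and it lets us avoid the singular density.

**Lemma 1.** *For $X>0$ and $\varepsilon>0$, the Bures ball with center $X$ and radius $\varepsilon$ has $\hat V_B$-volume at most $v_m\varepsilon^m$.*

**Proof.** Every $X'>0$ equals $TXT$ with $T=X^{-1/2}(X^{1/2}X'X^{1/2})^{1/2}X^{-1/2}$. The first formula in (4) gives $d_B(X,X')=\|(T-1)X^{1/2}\|_2$. So the positive definite part of the Bures ball lies in the image, under $T\mapsto TXT$, of a ball of radius $\varepsilon$ for the Euclidean norm $T\mapsto\|TX^{1/2}\|_2$ on $\mathcal B_{sa}$. By the second formula in (4), this map is $1$-Lipschitz, so it does not increase volume. ∎

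The entropy estimate behind the next lemma is known; see [15] for related bounds and [16, Lemma A.1] for the same argument. What matters here is that it holds for every Euclidean norm.

**Lemma 2.** *Let $|\cdot|$ be a Euclidean norm on $\mathcal B_{sa}$ with unit ball $\mathcal E$. Let $Q:\mathbb R^k\to\mathcal B_{sa}$ be a nonzero polynomial map of degree at most $\ell$, where $\ell\ge2$. Put $K=\operatorname{conv}\{\pm Q(z)/|Q(z)|:Q(z)\ne0\}$. Then, for $t\ge0$,*
$$\Big(\frac{\operatorname{vol}(K+t\mathcal E)}{\operatorname{vol}\mathcal E}\Big)^{1/m}\le\frac{C\sqrt{k\ln\ell}}N+t .$$

**Proof.** Take $L$ points of the form $Q(z)/|Q(z)|$ at mutual distances at least $\varepsilon$, where $0<\varepsilon\le2$. A uniformly random hyperplane through $0$ separates a given pair with probability at least $\varepsilon/\pi$. For $r=k+\lfloor2\pi\varepsilon^{-1}\ln L\rfloor$ we have $\binom L2e^{-r\varepsilon/\pi}<1$. So some $r$ hyperplanes, containing none of the points, separate all pairs.

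Warren's bound gives $L\le(4e\ell r/k)^k$. With $y=(\ln L)/k$, this implies
$$e^y\le4e\ell(1+2\pi y/\varepsilon)\le C\ell e^{y/2}/\varepsilon .$$
Hence $\ln L\le2k\ln(C\ell/\varepsilon)$. Dudley's inequality bounds the Gaussian width of $K$ by $C\sqrt{k\ln\ell}$. Now apply Urysohn's inequality to $K+t\mathcal E$. ∎

For the rest of this section, put
$$\delta=\frac1{n(D+1)},\qquad\kappa=(D+1)^{-(1-D^{-2})},\qquad\text{so that}\quad\kappa^n=N^{-1-2\alpha_D}.$$

**Lemma 3.** *Let $\nu$ be a finite positive measure on $n$-tuples of unit vectors $u_j\in\mathbb C^D$, and write $x=u_1\otimes\dots\otimes u_n$. Let $A$ be any invertible operator on $\mathcal H$, and put $M=\int[Ax\otimes\bar x]\,d\nu$. Then, for $s>0$,*
$$\det(\delta^ns+M)^{1/m}\le e\,\kappa^n\Big(s+\frac{\operatorname{tr}M}N\Big).$$

**Proof.** By continuity, we may add a small multiple of the uniform measure and assume that $\nu$ has full support. For $0\le j\le n$, let
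$$y_j=Ax\otimes\bar u_1\otimes\dots\otimes\bar u_j,\qquad M_j=\int[y_j]\,d\nu .$$
The matrix $M_j$ has size $N_j=ND^j$. Also $M_n=M$ and $\operatorname{tr}M_0=\operatorname{tr}M$.

On the unit sphere of $\mathbb C^D$ the coordinates of $u$ are linearly independent functions, and so are the coordinates of $u\otimes\bar u$. It follows that the coordinates of $y_j$ are linearly independent in $L^2(\nu)$. Thus $M_j>0$.

Fix $j\ge1$ and put
$$f=M_{j-1}^{-1/2}y_{j-1},\qquad H=\int[f\otimes\bar u_j]\,d\nu .$$
The coordinates $f_a$ are orthonormal in $L^2(\nu)$, so $\operatorname{tr}H=N_j/D$. Let $\Pi$ be the orthogonal projection onto their span. This span does not depend on $A$. Since $H$ is a Gram matrix of the functions $f_a\bar u_{j,b}$, its eigenvalues are the nonzero eigenvalues of the operator
$$\mathcal Th=\sum_{b=1}^D\bar u_{j,b}\,\Pi(u_{j,b}h),\qquad h\in L^2(\nu).$$

Let $h$ be a linear combination of the coordinates of
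$$\Big(\bigotimes_{i\ne j}u_i\Big)\otimes\bar u_1\otimes\dots\otimes\bar u_{j-1}.$$
Each $u_{j,b}h$ lies in the range of $\Pi$, so $\mathcal Th=\sum_b|u_{j,b}|^2h=h$. These functions $h$ form a space of dimension $N_j/D^2$. Hence $N_j/D^2$ of the eigenvalues of $H$ equal $1$, and the remaining ones have mean
$$\frac{D^{-1}-D^{-2}}{1-D^{-2}}=\frac1{D+1}.$$
The arithmetic–geometric mean inequality gives
$$\det(\delta+H)^{1/N_j}\le(1+\delta)^{D^{-2}}\Big(\delta+\frac1{D+1}\Big)^{1-D^{-2}}\le\Big(1+\frac1n\Big)\kappa. \tag{9}$$

For $t>0$, let $S=(t+M_{j-1})\otimes\mathrm{Id}_D$ and $R=S^{-1/2}(M_{j-1}^{1/2}\otimes\mathrm{Id}_D)$. Then $R^\dagger R\le1$, and
$$S^{-1/2}(\delta t+M_j)S^{-1/2}=\delta tS^{-1}+RHR^\dagger\le\delta+RHR^\dagger .$$
By (8) and (9),
$$\det(\delta t+M_j)^{1/N_j}\le\Big(1+\frac1n\Big)\kappa\,\det(t+M_{j-1})^{1/N_{j-1}} .$$
Apply this with $t=\delta^{j-1}s$ for $j=1,\dots,n$, and use $\det(s+M_0)^{1/N}\le s+\operatorname{tr}M/N$. ∎

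**Lemma 4.** *For $0<\eta<1$ there is a set $\mathcal N$ of positive definite operators, with $\ln|\mathcal N|\le CnDN\ln(N/\eta)$, such that every $X\in\hat{\mathcal S}$ satisfies*
$$X+\eta\le\sigma\le9(X+\eta) \tag{10}$$
*for some $\sigma\in\mathcal N$.*

**Proof.** Write $X=\sum_l[y_l]$ with product vectors $y_l$. On $\mathcal H\cong\mathbb R^{2N}$, the operator $[y_l]$ is the sum of the two real rank-one operators given by $y_l$ and $iy_l$. Apply the Batson–Spielman–Srivastava theorem, and average the resulting operator with its conjugate under multiplication by $i$. We obtain
$$X'=\sum_{l\le8N}[z_l],\qquad X\le X'\le9X,$$
where the $z_l$ are product vectors. They have norm at most $3$, because $\operatorname{tr}X'\le9$.

Let $\theta=\eta/(48N)$. Taking nets in each factor shows that the product vectors of norm at most $3$ have a $\theta$-net with at most $(9n/\theta)^{2nD}$ points. Replace each $z_l$ by a nearest point of this net. This gives an operator $X''$ with $\|X''-X'\|_\infty\le8N\cdot6\theta=\eta$. Then $\sigma=X''+2\eta$ satisfies (10), and it takes at most $(9n/\theta)^{16nDN}$ values. ∎

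Our first theorem is a comparison of the two volumes that involves no square root. For an invertible operator $A$, let
$$\mathcal K^A=\{A\rho A^\dagger/\operatorname{tr}(A\rho A^\dagger):\rho\in\mathcal K\}.$$

**Theorem 1.** *(a) For every Borel set $\mathcal K\subset\mathcal D$,*
$$\mathrm{VR}_B(\mathcal K,\mathcal D)\le\sup_A\mathrm{VR}_{HS}(\mathcal K^A,\mathcal D).$$

*(b) Let $x:\mathbb R^k\to\mathcal H$ be a nonzero polynomial map of degree at most $\ell$, where $\ell\ge1$. If $\mathcal K$ is the convex hull of the pure states $[x(z)]/|x(z)|^2$, $x(z)\ne0$, then*
$$\mathrm{VR}_B(\mathcal K,\mathcal D)\le C\sqrt{\frac{k\ln(2\ell)}N}.$$

**Proof.** The matrix $1+U$ is almost surely invertible. Conditioning on $U$ in (6) gives
$$P_B(\mathcal K)=\mathbb E\,P_{HS}\big(\mathcal K^{(1+U)^{-1}}\big),$$
which proves (a).

In (b), $\mathcal K^A$ is the convex hull of the operators $Q(z)/\|Q(z)\|_2$, where $Q(z)=[Ax(z)]$ has degree at most $2\ell$. Lemma 2 and (3) give the stated bound for $\mathrm{VR}_{HS}(\mathcal K^A,\mathcal D)$, uniformly in $A$. Now apply (a). ∎

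**Remark.** For $\mathcal S$ we may take $k=2nD$ and $\ell=n$, which gives the bound $C\sqrt{Dn\ln n/N}$. This is sharp when $n\le D$. The additional factor $N^{-\alpha_D}$ requires Lemma 3.

**Theorem 2.** *There are universal constants $c,C>0$ such that, for all $D,n\ge2$,*
$$c\,\frac{\sqrt{Dn\ln n}}{N^{1/2+\alpha_D}}\le\mathrm{VR}_B(\mathcal S,\mathcal D)\le C\,\frac{\sqrt{Dn\ln n}}{N^{1/2+\alpha_D}} .$$
*The same inequalities hold for $\mathrm{VR}_{HS}(\mathcal S,\mathcal D)$.*

**Proof.** By (2), it suffices to prove the upper bound for $\mathrm{VR}_B$ and the lower bound for $\mathrm{VR}_{HS}$. The latter is proved in Section 4.1. For the former, set
$$\varepsilon_0=\sqrt{\delta^n/N},\qquad\varepsilon=\varepsilon_0/\sqrt N,\qquad\eta=\varepsilon^2/N .$$
Take $\mathcal N$ from Lemma 4. Since $n^2\ln(nD)\le CD^{n-1}$,
$$\ln|\mathcal N|\le Cn^2DN\ln(nD)\le Cm. \tag{11}$$

The sets $\mathcal K_\sigma=\{X\in\hat{\mathcal S}:\text{(10) holds}\}$, for $\sigma\in\mathcal N$, cover $\hat{\mathcal S}$. Fix $\sigma$, and let $B_\sigma$ be the unit ball of the Euclidean norm $\|\cdot\|_\sigma$.

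*Step 1: reduction to a Euclidean volume.* Let $X,X'\in\mathcal K_\sigma$. Every point of the segment from $X+\eta$ to $X'+\eta$ dominates $\sigma/9$, so this segment has Bures length at most $3\|X-X'\|_\sigma$. Also
$$d_B(X,X+\eta)\le\|\sqrt{X+\eta}-\sqrt X\|_2\le\sqrt{N\eta}=\varepsilon .$$
Hence $\|X-X'\|_\sigma\le2\varepsilon$ implies $d_B(X,X'+\eta)\le7\varepsilon$.

A maximal $2\varepsilon$-separated subset of $\mathcal K_\sigma$, for the norm $\|\cdot\|_\sigma$, has at most $\operatorname{vol}(\mathcal K_\sigma+\varepsilon B_\sigma)/\operatorname{vol}(\varepsilon B_\sigma)$ points. So that many Bures balls of radius $7\varepsilon$, with positive definite centers, cover $\mathcal K_\sigma$. By Lemma 1,
$$\frac{\hat V_B(\mathcal K_\sigma)}{v_m}\le7^m\,\frac{\operatorname{vol}(\mathcal K_\sigma+\varepsilon B_\sigma)}{\operatorname{vol}B_\sigma}. \tag{12}$$

*Step 2: a small ellipsoid.* Let $b(x)=x^\dagger\sigma^{-1}x$, and put
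$$\mathcal Y=\big\{[x]/\sqrt{b(x)}:\ x\text{ a unit product vector}\big\}.$$
Let $\mathcal E$ be the Löwner ellipsoid of $\mathcal Y\cup(-\mathcal Y)\cup\varepsilon_0B_\sigma$, and let $J$ be the operator given by John's theorem.

Every $Y\in\varepsilon_0B_\sigma$ satisfies $|Y\rangle\langle Y|\le\varepsilon_0^2\Lambda_\sigma$. Therefore $J\le J_0+\varepsilon_0^2\Lambda_\sigma$, where $J_0$ is the contribution of $\pm\mathcal Y$ to $J$. It follows that
$$\Big(\frac{\operatorname{vol}\mathcal E}{\operatorname{vol}B_\sigma}\Big)^{2/m}\le m\det\big(\varepsilon_0^2+\Lambda_\sigma^{-1/2}J_0\Lambda_\sigma^{-1/2}\big)^{1/m}.$$

The determinant is unchanged by complexification. Identify the complexification of $\mathcal B_{sa}$ with $\mathcal H\otimes\bar{\mathcal H}$, so that $[x]$ corresponds to $x\otimes\bar x$. Then $\Lambda_\sigma\ge\sigma\otimes\mathrm{Id}$, and $J_0=\int[x\otimes\bar x]\,d\nu$ for a measure $\nu$ with $\int b\,d\nu\le1$. By (8), the determinant is at most $\det(\varepsilon_0^2+M)$, where
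$$M=\int[\sigma^{-1/2}x\otimes\bar x]\,d\nu,\qquad\operatorname{tr}M=\int b\,d\nu\le1 .$$
Lemma 3 with $s=1/N$ yields
$$\Big(\frac{\operatorname{vol}\mathcal E}{\operatorname{vol}B_\sigma}\Big)^{2/m}\le2eN\kappa^n=2eN^{-2\alpha_D}. \tag{13}$$

*Step 3: comparison of $\mathcal K_\sigma$ with $\mathcal E$.* Write $X\in\mathcal K_\sigma$ as $\sum_i p_i[x_i]$, where the $x_i$ are unit product vectors, $p_i\ge0$ and $\sum_i p_i\le1$. Since $X\le\sigma$,
$$\sum_i p_ib(x_i)=\operatorname{tr}(\sigma^{-1}X)\le N .$$
The Cauchy–Schwarz inequality gives $\sum_i p_i\sqrt{b(x_i)}\le\sqrt N$. Thus $\mathcal K_\sigma\subset\sqrt N\operatorname{conv}(\pm\mathcal Y)$.

Apply Lemma 2 to the ellipsoid $\mathcal E$ and the map $Q(u_1,\dots,u_n)=[u_1\otimes\dots\otimes u_n]$, for which $k=2nD$ and $\ell=2n$. Since $\mathcal Y\subset\mathcal E$, the set $K$ of that lemma contains $\mathcal Y$. Also $\varepsilon B_\sigma\subset N^{-1/2}\mathcal E$. Hence $\mathcal K_\sigma+\varepsilon B_\sigma\subset\sqrt N(K+N^{-1}\mathcal E)$, and
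$$\Big(\frac{\operatorname{vol}(\mathcal K_\sigma+\varepsilon B_\sigma)}{\operatorname{vol}\mathcal E}\Big)^{1/m}\le C\sqrt{\frac{Dn\ln n}N}. \tag{14}$$

Together, (12)–(14) give $\hat V_B(\mathcal K_\sigma)\le v_m(C\omega)^m$. Summing over $\sigma$ and using (5) and (11), we get $P_B(\mathcal S)^{1/m}\le C\omega$. ∎

**Corollary 1 (Many qubits).** *For $\mathcal H=(\mathbb C^2)^{\otimes n}$,*
$$\mathrm{VR}_B(\mathcal S,\mathcal D)\asymp\sqrt{n\ln n}\;3^{-3n/8}.$$

The upper bound of [4] in this case is $C(n\ln n)^{1/4}\,3^{-3n/16}$. In the opposite regime, the inequalities $1\le N^{\alpha_D}\le e^{n/(2D)}$ give the following.

**Corollary 2 (Few large subsystems).** *For $2\le n\le D$,*
$$\mathrm{VR}_B(\mathcal S,\mathcal D)\asymp\sqrt{n\ln n}\;D^{-(n-1)/2}.$$
*In particular, $\mathrm{VR}_B(\mathcal S,\mathcal D)\asymp D^{-1/2}$ on $\mathbb C^D\otimes\mathbb C^D$.*

We turn to the PPT states. Their relative volume radius is bounded below by a positive constant for both measures ([3, Theorem 4] and [4, Corollary 3]). So Corollary 2 also gives $\mathrm{VR}_B(\mathcal S,\mathcal{PPT})\asymp D^{-1/2}$. The next theorem supplies the upper bound asked for in those papers.

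**Theorem 3.** *There is a universal constant $C_0<1$ such that, on $\mathbb C^D\otimes\mathbb C^D$ with $D\ge2$,*
$$\mathrm{VR}_B(\mathcal{PPT},\mathcal D)\le C_0\qquad\text{and}\qquad\mathrm{VR}_{HS}(\mathcal{PPT},\mathcal D)\le C_0 .$$

**Proof.** For each $D$, the states that are not PPT form a nonempty open subset of $\mathcal D$, so both ratios are less than $1$. We may therefore assume that $D$ is large.

Let $W=\mathrm{Id}$ in the Hilbert–Schmidt case and $W=(1+U)/\sqrt2$ in the Bures case. Put $T=GW$ and $X=TT^\dagger$. The law of $X$ is invariant under unitary conjugation, and $X$ has the same spectrum as $W^\dagger G^\dagger GW$. By (6), $X/\operatorname{tr}X$ has the required law.

Let $Y=Y(X)\ge0$ be the negative part of $X^\Gamma$. Then
$$\operatorname{tr}(Y^\Gamma X)=\operatorname{tr}(YX^\Gamma)=-\|Y\|_2^2 .$$
On the other hand, $\operatorname{tr}(Y^\Gamma X')\ge0$ whenever $X'^\Gamma\ge0$. We show that, with probability bounded below, this witness also detects a large neighborhood of $X$.

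*Step 1: $\|Y\|_2$ is large.* The quantity $\|Y\|_2$ is the distance from $X^\Gamma$ to the positive cone, so it is a convex function of $X$. Since $\mathbb E\,WW^\dagger=\mathrm{Id}$, we have $\mathbb E[X\mid G]=GG^\dagger$. Jensen's inequality and Aubrun's theorem give
$$\mathbb E\|Y\|_2\ge\mathbb E\|Y(GG^\dagger)\|_2\ge2a\sqrt N$$
for a universal $a>0$. Moreover $X\le2GG^\dagger$, so
$$\mathbb E\|Y\|_2^2\le\mathbb E\operatorname{tr}X^2\le4\,\mathbb E\operatorname{tr}\big((GG^\dagger)^2\big)=8N .$$
By the Paley–Zygmund inequality, $\|Y\|_2\ge a\sqrt N$ with probability at least $a^2/8$.

*Step 2: $\|Y^\Gamma\|_\infty$ is bounded.* Fix $X$ with $\|X\|_\infty\le18$. Let $V$ be a Haar unitary, and put $Z=Y(VXV^\dagger)^\Gamma$. Taking the negative part is a contraction for $\|\cdot\|_2$, and partial transposition is an isometry. So $Z$ is a $36$-Lipschitz function of $V$.

Replacing $V$ by $(V_1\otimes V_2)V$, with $V_1,V_2$ unitary, conjugates $Z$ by $V_1\otimes V_2$. Hence $\mathbb EZ$ is a scalar. This scalar lies in $[0,18]$, because $0\le\operatorname{tr}Z\le\sqrt N\|X\|_2$.

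Apply (7) to $\psi^\dagger Z\psi$ for each $\psi$ in a $\frac14$-net of the unit sphere with at most $9^{2N}$ points. The norm $\|Z\|_\infty$ is at most twice the largest of the values $|\psi^\dagger Z\psi|$. A union bound gives $\mathbb P(\|Z\|_\infty>C_1)\le e^{-N}$ for a universal $C_1$.

With probability tending to $1$ we have $\|G\|_\infty\le3$, and then $\|X\|_\infty\le18$. By Step 1 and the unitary invariance of the law of $X$, the set
$$\mathcal G=\big\{(U,G):\ \|G\|_\infty\le3,\ \ \|Y\|_2\ge a\sqrt N,\ \ \|Y^\Gamma\|_\infty\le C_1\big\}$$
has probability at least $a^2/16$ for large $D$.

*Step 3: enlargement of $\mathcal G$.* Let $(U',G')$ be within distance $\gamma\sqrt N$ of a point $(U,G)\in\mathcal G$, where $0<\gamma\le1$. Then
$$\|T'-T\|_2\le\|(G'-G)W'\|_2+\|G(W'-W)\|_2\le4\gamma\sqrt N .$$
Since $\|T\|_2\le5\sqrt N$,
$$\|X'-X\|_1\le\|T'-T\|_2\big(\|T\|_2+\|T'\|_2\big)\le56\gamma N .$$
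Therefore
$$\operatorname{tr}(Y^\Gamma X')\le-a^2N+56C_1\gamma N<0$$
if $\gamma$ is a small enough universal constant. For this $\gamma$, the operator $X'$ is not PPT.

Let $F$ be the distance to $\mathcal G$. Since $\mathbb P(F=0)\ge a^2/16$, inequality (7) gives $\mathbb EF\le C/\sqrt N$. Using (7) again, we find for large $D$ that
$$\mathbb P(X^\Gamma\ge0)\le\mathbb P(F\ge\gamma\sqrt N)\le e^{-cN^2}.$$
Taking $d$-th roots completes the proof. ∎

**Remark.** Fix $0<\lambda<4$. The same proof applies with $W=\mathrm{Id}$ and $G$ of size $N\times\lfloor\lambda N\rfloor$, with constants depending on $\lambda$. Indeed, the limiting semicircle law in [6, Theorem 1] still charges the negative axis. So the corresponding random induced state is PPT with probability at most $e^{-c(\lambda)D^4}$ for large $D$. This is the decay conjectured in [6]; see also [7].

## 4 Optimality of the bounds

### 4.1 Optimality of the bound for separable states

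We prove that $\mathrm{VR}_{HS}(\mathcal S,\mathcal D)\ge c\omega$, which completes Theorem 2. For $n$ below any fixed $n_0$ this follows from (1). We therefore assume $n\ge n_0$, with $n_0$ a large universal constant.

The plan is to write a Gaussian vector, up to a small error, as a signed mixture of product states with exponential weights. The error is estimated by a second moment computation of the kind used for spin glasses at high temperature.

*Step 1: isotropic position.* We use the Euclidean structure introduced in [2, 3]. Let $\Phi$ act on self-adjoint $D\times D$ matrices by multiplying traceless matrices by $\sqrt{1+1/D}$ and the identity by $D^{-1/2}$. Then $|\det\Phi^{\otimes n}|^{1/m}=N^{\alpha_D}$. For unit vectors $u,u'$,
$$q_1:=\langle\Phi[u],\Phi[u']\rangle=\frac{(D+1)t-1}D,\qquad t=|u^\dagger u'|^2 .$$
If $u,u'$ are independent and uniform, then
$$\mathbb P(t>s)=(1-s)^{D-1},\qquad\mathbb Et^j=\binom{D+j-1}j^{-1}.$$
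In particular, $\mathbb Eq_1^2=D^{-2}$.

Let $\xi=\Phi[u_1]\otimes\dots\otimes\Phi[u_n]$, with independent uniform $u_j$. This is a unit vector of $\mathcal B_{sa}$. If $\xi'$ is an independent copy, then $q=\langle\xi,\xi'\rangle$ is a product of $n$ independent copies of $q_1$, so $\mathbb Eq^2=1/m$. The operator $\mathbb E|\xi\rangle\langle\xi|$ has trace $1$ and its square has trace $1/m$. It therefore equals $\mathrm{Id}/m$.

Let $\Sigma=\Phi^{\otimes n}\operatorname{conv}(\pm\mathcal S)$, and let $\|\cdot\|_\Sigma$ be the norm with unit ball $\Sigma$. Since $y=m\,\mathbb E[\langle\xi,y\rangle\xi]$,
$$\|y\|_\Sigma\le m\,\mathbb E|\langle\xi,y\rangle|\le\sqrt m\,\|y\|_2. \tag{15}$$

*Step 2: the mixture.* Let $g$ be a standard Gaussian vector in $\mathcal B_{sa}$. Put $\beta^2=Dn\ln n/100$ and
$$\Psi(g)=e^{-\beta^2/2}\,\mathbb E_\xi\big[\xi\sinh(\beta\langle g,\xi\rangle)\big].$$
Since $|\sinh|\le\cosh$, we have $\mathbb E\|\Psi(g)\|_\Sigma\le1$. Gaussian integration gives
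$$\mathbb E\langle\Psi(g),g\rangle=\beta,\qquad\mathbb E\|\Psi(g)\|_2^2=\mathbb E[q\sinh(\beta^2q)].$$
Writing $a_k=D^2\,\mathbb Eq_1^{k+1}$, we obtain
$$m\,\mathbb E\Big\|\Psi(g)-\frac\beta mg\Big\|_2^2=m\,\mathbb E\big[q(\sinh(\beta^2q)-\beta^2q)\big]=\sum_{k\ge3,\ k\text{ odd}}\frac{\beta^{2k}}{k!}\,a_k^n. \tag{16}$$

*Step 3: the sum in (16) is at most $1$.* For $0\le s\le1$,
$$\mathbb P(q_1>s)=\Big(\frac D{D+1}\Big)^{D-1}(1-s)^{D-1}.$$
So, conditioned on being positive, $q_1$ has the law of $t$. When $q_1\le0$, we have $|q_1|\le1/D=\mathbb Et$. Hence $\mathbb E|q_1|^j\le\mathbb Et^j$ for all $j\ge1$.

Since $D(D+1)(D+2)/6\ge D^2$, it follows for odd $k\ge3$ that
$$\frac1{a_k}\ge\frac1{D^2}\prod_{i=0}^k\frac{D+i}{i+1}\ge\prod_{j=1}^{k-2}\Big(1+\frac{D-1}{j+3}\Big)\ge\prod_{j=1}^{k-2}\Big(1+\frac Dj\Big)^{1/8}\ge\binom{D+k}k^{1/24}.$$
The third inequality uses $\frac{D-1}{j+3}\ge\frac D{8j}$. The last holds because the factors $1+D/j$ decrease, their product over $j\le k$ is $\binom{D+k}k$, and $k-2\ge k/3$.

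Put $z=k/D$. We have $k!\ge(k/e)^k$ and $\binom{D+k}k\ge\max\{(1+1/z)^k,(1+z)^D\}$. So the $k$-th term of (16) is at most $2^{-k}$, provided that
$$z\ln\frac{e\,n\ln n}{50z}\le\frac n{24}\max\Big\{z\ln\Big(1+\frac1z\Big),\ \ln(1+z)\Big\}. \tag{17}$$
We bound the left side in three ranges.

- For $z\le1$, it is at most $(2\log_2n+1)\,z\ln(1+1/z)$.
- For $1\le z\le\sqrt n$, it is at most $2\sqrt n\ln n$, while the right side is at least $(n\ln2)/24$.
- For $z\ge\sqrt n$, it is at most its global maximum $(n\ln n)/50$, while the right side is at least $(n\ln n)/48$.

Thus (17) holds for all $z>0$ once $n\ge n_0$, and the sum in (16) is at most $1$.

*Step 4: the volume.* By (15) and (16),
$$\frac\beta m\,\mathbb E\|g\|_\Sigma\le\mathbb E\|\Psi(g)\|_\Sigma+\sqrt m\,\mathbb E\Big\|\Psi(g)-\frac\beta mg\Big\|_2\le2 .$$
Integration in polar coordinates and Jensen's inequality give
$$\Big(\frac{\operatorname{vol}\Sigma}{v_m}\Big)^{1/m}\ge\frac{\mathbb E\|g\|_2}{\mathbb E\|g\|_\Sigma}\ge\frac\beta{4N}.$$
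Since $\Sigma\subset\Phi^{\otimes n}(\hat{\mathcal S}-\hat{\mathcal S})$, the Rogers–Shephard inequality yields
$$\big(\operatorname{vol}\hat{\mathcal S}/v_m\big)^{1/m}\ge\frac{\beta}{16N^{1+\alpha_D}}.$$
By (3), $P_{HS}(\mathcal S)^{1/m}\ge c\omega$. Finally $\omega\ge1/N$, so changing the exponent from $1/m$ to $1/d$ multiplies this bound by at least $(c/N)^{1/d}$, which is bounded below by a universal constant. ∎

### 4.2 Optimality of the bound for polynomial families

Let $\mathcal S_r$ be the set of states on $\mathbb C^D\otimes\mathbb C^D$ with Schmidt number at most $r$. It is generated by the vectors $\sum_{i\le r}u_i\otimes u_i'$, so Theorem 1(b) applies with $k=4rD$ and $\ell=2$.

Szarek, Werner and Życzkowski [17] proved $\mathrm{VR}_{HS}(\mathcal S_r,\mathcal D)\ge c\sqrt{r/D}$. Combining this with (2) and Theorem 1(b), we obtain
$$\mathrm{VR}_B(\mathcal S_r,\mathcal D)\asymp\sqrt{r/D}\qquad(1\le r\le D).$$
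The dependence on $k/N$ in Theorem 1(b) is therefore optimal. By Corollary 2, the factor $\sqrt{\ln(2\ell)}$ is also needed.

## 5 Conclusion and Comments

For separable states on $(\mathbb C^D)^{\otimes n}$, the relative Bures and Hilbert–Schmidt volume radii agree up to universal constants, and both are of order $\omega$. The square-root loss that occurs for general sets does not occur here.

On $\mathbb C^D\otimes\mathbb C^D$, the two probabilities satisfy, for either measure,
$$\ln P(\mathcal S)=-\tfrac12D^4\ln D+O(D^4),\qquad-\ln P(\mathcal{PPT})\asymp D^4 .$$
Thus the Peres test detects all but a fraction $e^{-cD^4}$ of the entangled states. Even so, for large $D$ almost all the states that pass the test are entangled.

We have not optimized the constants, and our arguments do not decide whether $\mathrm{VR}_B(\mathcal S,\mathcal D)/\omega$ or $\mathrm{VR}_B(\mathcal{PPT},\mathcal D)$ has a limit. Theorem 1 uses no tensor structure, so it also applies to unequal local dimensions. Theorem 2 is proved only for equal ones.
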